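\documentclass[journal,onecolumn,a4paper,10pt,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\title{Near-Ideal Masks for Masked Modulation: A Power Saving in Mainlobe Fluctuation at a Dense Set of Duty Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In half-duplex integrated sensing and communication (ISAC), the duty cycle of the transmission mask sets the throughput, while its periodic autocorrelation sets the mainlobe fluctuation. Cyclic difference sets remove the fluctuation, but their known families reach only a discrete set of limiting duty cycles in $(0,1)$. Random masks of length $N$ reach every duty cycle, but their mainlobes fluctuate by about $\sqrt N$.

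We prove that a power saving over $\sqrt N$ is achievable at a dense set of duty cycles. For every fraction $\rho\in(0,1)$ with an odd prime denominator, there is $c>0$ such that, close to every large length, some mask of length $N$ and weight $\lfloor\rho N\rfloor$ has all its mainlobes within $N^{1/2-c}$ of a constant. Its spectrum is flat, and its peak expected sidelobe level is optimal, both up to a factor $1+O(N^{-c})$. The proof uses Gauss sums as an all-pass filter whose phase response can be prescribed.
\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{ntegrated} sensing and communication (ISAC) asks a single waveform to carry data and to locate targets. At long range the echo is much weaker than the leakage from the transmitter, which makes half-duplex operation attractive. The price is that any part of an echo arriving during transmission is lost, and the loss depends on the range of the target.

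Masked modulation (MASM), introduced by Xiong, Mu, Li, Lops and Zhang \cite{masm}, controls this effect with a periodic binary mask. The loss is the same in all nonzero range bins exactly when the mask is a cyclic difference set (CDS). They also showed that Singer CDSs \cite{singer} minimise the peak expected sidelobe level (PESL), and \cite{doppler} extended the analysis to moving targets.

The duty cycle, however, is dictated by the communication task, and CDSs offer few choices. In the Singer family, the Paley family \cite{paley}, the cyclotomic constructions \cite{lehmer,whiteman} and their relatives \cite{survey,mwx}, the limiting duty cycles in $(0,1)$ have the form $1/Q$ or $1-1/Q$, with $Q$ a prime power. None lies strictly between $1/3$ and $1/2$. For a general duty cycle, \cite{masm} considers numerical search and random masks, and the latter fluctuate by order $\sqrt N$ at length $N$. The same shortage limits harmonic frames near the Welch bound \cite{xia,thill}.

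At duty cycle $1/2$, the recently constructed ultraflat Littlewood polynomials \cite{ultraflat} give a spectrum that is flat to relative error $o(1)$ at every large length. We are concerned with errors that decay like a \emph{power} of $N$. To our knowledge, such errors have been obtained in cyclic groups only at the limiting duty cycles listed above, where an exact algebraic identity is available.

We show that a power saving holds at every duty cycle with an odd prime denominator, such as $2/5$ or $3/7$. These duty cycles are dense in $[0,1]$. Our contributions are as follows.
\begin{itemize}
\item We construct masks whose mainlobe fluctuation is at most $N^{1/2-c}$ in \emph{every} nonzero range bin, and whose spectrum and PESL are within a factor $1+O(N^{-c})$ of ideal (Theorem~\ref{thm:main});
\item On a finite noncyclic group, we construct a two-valued function of the required density that has \emph{exactly} the same Fourier magnitudes as a function of constant modulus (Proposition~\ref{prop:finite});
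\item We show that every phase response on this group satisfying three product identities is realised by Gauss sums, up to a sign, a translation and a polynomially small error (Proposition~\ref{prop:filter}).
\end{itemize}

Several ideas are borrowed. Taking unions of cyclotomic classes, for a modulus selected through its Jacobi sums, is classical \cite{lehmer,whiteman}. Schmidt \cite{schmidt} steered Gauss sums towards a fixed value in order to transfer a function from a small group to a large one. Giving different blocks disjoint spectra goes back to \cite{mcfarland,davis}. Lemma~\ref{lem:twin} adapts the imaginary Riesz products of \cite{salem}, and random correction of a nearly flat sequence appears in \cite{korner,kahane}.

Sec.~\ref{sec:model} fixes the model and states the main result. Sec.~\ref{sec:finite} solves the finite problem, and Sec.~\ref{sec:transfer} transfers its solution to cyclic masks. Sidelobes are treated in Sec.~\ref{sec:sidelobe}, and Sec.~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

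\subsubsection*{Notations}
We write $e(x)=\exp(2\pi\ii x)$ and $e_q(x)=e(x/q)$. The average over a finite set is $\E$. On a finite abelian group, $\widehat f(\chi)=\E f\overline\chi$, and $\chi(z)=e(\langle\chi,z\rangle)$. The fractional part of $x$ is $\{x\}$, and $B(x)=\{x\}-1/2$ for $x\notin\Z$. The Gauss sum of a Dirichlet character $\psi$ modulo $N$ is $G(\psi)=\sum_n\psi(n)e(n/N)$. Implied constants may depend on the denominator $q$ of the duty cycle.

\section{System Model}\label{sec:model}
\subsection{Masks and Range Response}
A mask is a function $m:\Z_N\to\{0,1\}$. The node transmits when $m(n)=1$ and receives otherwise. The data symbols are independent, with zero mean, zero pseudo-variance and unit power. By \cite{masm}, the expected mainlobe at delay $k$, and the expected squared sidelobe at a trial delay $l\ne k$, are
\begin{equation}
a_k=\sum_n(1-m(n))m(n-k),\qquad
R_{k,l}=\sum_n(1-m(n))m(n-k)m(n-l).
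\end{equation}

\subsection{Performance Metrics}
For constant modulus constellations, the averaged range glint intensity (ARGI) is the variance of $a_1,\dots,a_{N-1}$. Other constellations add a term that depends on the mask only through its weight. For a random mask of duty cycle $\rho$, the variance has expectation asymptotic to $\rho^2(1-\rho)^2N$ \cite{masm}.

The PESL is the maximum of $R_{k,l}$ over distinct nonzero $k,l$. For a mask of weight $K$, it is at least the average of these sidelobes, which is
\begin{equation}\label{eq:pesl}
\frac{K(K-1)(N-K)}{(N-1)(N-2)}.
\end{equation}

\subsection{Main Result}
Throughout, $q$ is an odd prime, $w$ is an integer with $0<w<q$, and
\[
\rho=w/q,\qquad \sigma=\sqrt{\rho(1-\rho)}.
\]

\begin{theorem}[Near-ideal masks]\label{thm:main}
There are $c>0$ and $X_0$, depending only on $q$, with the following property. For every $X\ge X_0$, there are an integer $N$ with $|N-X|\le X^{1-c}$ and a mask of length $N$ and weight $\lfloor\rho N\rfloor$ such that, for all distinct nonzero $k,l\in\Z_N$,
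\begin{align}
|a_k-\sigma^2N|&\le N^{1/2-c},\label{eq:main1}\\
\bigg|\,\Big|\sum_n m(n)e(nk/N)\Big|-\sigma\sqrt N\,\bigg|&\le N^{1/2-c},\label{eq:main2}\\
|R_{k,l}-\rho\sigma^2N|&\le N^{1-c}.\label{eq:main3}
\end{align}
\end{theorem}

The proof is completed in Sec.~\ref{sec:sidelobe}. Table~\ref{tab:scaling} compares these masks with the benchmarks of \cite{masm}.

\begin{corollary}
For constant modulus constellations, these masks have ARGI at most $N^{1-2c}$. Their PESL is within a factor $1+O(N^{-c})$ of the minimum over all masks of the same length and weight. The rows of the $N$-point Fourier matrix selected by such a mask form a matrix whose column coherence is within a factor $1+O(N^{-c})$ of the Welch bound.
\end{corollary}
\begin{IEEEproof}
The first claim follows from \eqref{eq:main1}. For $K=\lfloor\rho N\rfloor$, the bound \eqref{eq:pesl} equals $\rho\sigma^2N+O(1)$, so the second follows from \eqref{eq:main3}. The Welch bound is $\sqrt{(N-K)/(K(N-1))}=(1+O(1/N))\sigma\sqrt N/K$, so the third follows from \eqref{eq:main2}.
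\end{IEEEproof}

\begin{table}[t]
\caption{ARGI divided by the squared mean mainlobe, for constant modulus constellations.}
\label{tab:scaling}
\centering
\begin{tabular}{|c|c|c|}\hline
Mask & Limiting duty cycle & Ratio\\ \hline
Conventional pulse & any & $\Theta(1)$\\ \hline
Random mask & any & $\Theta(N^{-1})$\\ \hline
Known CDS families & $1/Q$ or $1-1/Q$, $Q$ a prime power & $0$\\ \hline
Theorem~\ref{thm:main} & any $w/q$, $q$ an odd prime & $O(N^{-1-2c})$\\ \hline
\end{tabular}
\end{table}

\begin{remark}[Scope]
Theorem~\ref{thm:main} is an achievability result. The proof gives an extremely small $c$ and lengths far beyond practical use, so we report no simulations. The length can be prescribed only to relative accuracy $X^{-c}$.
\end{remark}

\section{Mainlobe Fluctuation: An Exact Finite Model}\label{sec:finite}
The masks will be close to $\rho+f(\Phi(n))$, where $\Phi$ is a homomorphism from the units modulo $N$ to a fixed group $\Gamma$. The Fourier transform modulo $N$ multiplies each Fourier coefficient of $f$ by a Gauss sum. We therefore look for a two-valued $f$ that an all-pass filter turns into a function of constant modulus.

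Let $W$ be a finite abelian group of exponent dividing $q-1$, and let $\tau\in W$ have order two. Put
\[
\Gamma=\Z_{q^2}\times\F_q^2\times W.
\]
Write its characters as $\chi=(j,\kappa,\eta)$, where $\chi(x,v,g)=e(jx/q^2)e_q(\kappa\cdot v)\eta(g)$. Let $\cA$ be the set of characters with $q\nmid j$. We call a function $\gamma$ of modulus one on $\cA$ \emph{admissible} if
\begin{itemize}
\item[(G1)] $\gamma(\chi)\gamma(\overline\chi)=\eta(\tau)$;
\item[(G2)] $\prod_{j'\equiv j\ (\mathrm{mod}\ q)}\gamma(j',\kappa,\eta)$ does not depend on $\kappa$;
\item[(G3)] $\prod_{j:\,q\nmid j}\gamma(j,\kappa,\eta)=\eta(\tau)^{(q-1)/2}$.
\end{itemize}
These conditions reflect the conjugation and Hasse--Davenport relations among Gauss sums.

\begin{proposition}[Exact finite model]\label{prop:finite}
There are $W$ and $\tau$ depending only on $q$, a function $f:\Gamma\to\{-\rho,1-\rho\}$ with $\widehat f$ supported on $\cA$, and an admissible $\gamma$, such that
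\begin{equation}\label{eq:U}
U=\sum_{\chi\in\cA}\gamma(\chi)\widehat f(\chi)\chi
\end{equation}
has modulus $\sigma$ at every point of $\Gamma$.
\end{proposition}

In this section we construct $f$ and $U$ with $\F_q$ in place of $\Z_{q^2}$. Appendix~\ref{app:finite} compares their spectra and completes the proof.

\subsection{Spectral Shells}
\begin{lemma}\label{lem:sign}
Let $Y_0=\F_2^D$, and let $P\subseteq Y_0$ have density $4^{-i}$ for an integer $i\ge0$. There is a $\pm1$-valued function $b(y,y',\beta)=(-1)^\beta b_0(y,y')$ on $Y_0\times Y_0\times\F_2$ with the following property. For every $\varphi$ of modulus one on $Y_0$, the Fourier transform of $\one_P(y)\varphi(y)b(y,y',\beta)$ has constant modulus on the characters that are nontrivial in $\beta$, and vanishes on the others.
\end{lemma}
\begin{IEEEproof}
Write $y'=(y_1,y_2,y_3)\in\F_2^{D-2i}\times\F_2^i\times\F_2^i$. Choose a map $\iota:Y_0\to\F_2^{D-2i}$ that is bijective on $P$, and put $b_0=(-1)^{\iota(y)\cdot y_1+y_2\cdot y_3}$. In any Fourier coefficient, the sum over $y_1$ selects exactly one $y\in P$, and the sum over $(y_2,y_3)$ equals $\pm2^i$.
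\end{IEEEproof}

Let $H=\Z_{(q-1)/2}\times\Z_2$, let $\tau=(0,1)\in H$, and let $\varepsilon(h)\in\{0,1\}$ be the second coordinate of $h\in H$. A \emph{site} is a point $\omega=(s,t,h)\in\F_q^2\times H$. Let $u$ be the least integer with $2^u\ge2q^2$. A \emph{node} $\nu$ consists of a site $\omega_\nu$ and a word over the alphabet $\F_2^2$ of length $|\nu|\le u$. The nodes at each site thus form a rooted tree with branching number four.

We build a binary vector space $Y$, together with a label function $Y\to\F_2^2$ for each node. Start from the zero space, and process the nodes in order of nondecreasing length. On reaching $\nu$, let $Y_0$ be the current space and proceed as follows.
\begin{enumerate}
\item Let $P_\nu\subseteq Y_0$ be the set on which following the labels from the root at $\omega_\nu$ leads to $\nu$.
\item Let $b_\nu$ and $b_\nu^*$ be the functions given by Lemma~\ref{lem:sign} for $P=P_\nu$ and $P=Y_0$, respectively.
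\item Enlarge the space to $Y_0\times Y_0\times\F_2\times\F_2$, with coordinates $(y,y',\beta,\beta')$. Give $\nu$ the label $((1-b_\nu)/2,\beta')$.
\end{enumerate}
Since $\beta$ and $\beta'$ are new, each label is uniform given the earlier coordinates. Hence $P_\nu$ has density $4^{-|\nu|}$, as step 2 requires. We regard all these functions as functions on the final space $Y$, and put $W=H\times Y$.

The \emph{shell} $\Sigma_\nu$ is the set of characters of $Y$ that depend only on the coordinates $(y,y',\beta)$ of step 3 and are nontrivial in $\beta$. The shells are disjoint and do not contain the trivial character. A function on $Y$ is \emph{$\nu$-flat with energy $\cE$} if its mean square modulus is $\cE$, and its Fourier transform is supported on $\Sigma_\nu$ and has constant modulus there. For example, $\one_{P_\nu}b_\nu$ is $\nu$-flat with energy $4^{-|\nu|}$.

\begin{lemma}[Prescribed shell energies]\label{lem:twin}
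For any $v\in\mathbb C$ and any numbers $\cE_\nu\ge0$, there is a function $V=v+\sum_\nu V_\nu$ on $Y$ such that each $V_\nu$ is $\nu$-flat with energy $\cE_\nu$, and $|V|^2=|v|^2+\sum_\nu\cE_\nu$ everywhere.
\end{lemma}
\begin{IEEEproof}
Follow the order of the nodes. The partial sum $S$ preceding $\nu$ is a function on the space $Y_0$ of that step. Choose $\varphi$ of modulus one on $Y_0$ with $\mathrm{Re}(\varphi\overline S)=0$, and put $V_\nu=\sqrt{\cE_\nu}\,\varphi b_\nu^*$. This function is $\nu$-flat by Lemma~\ref{lem:sign}, and $|S+V_\nu|^2=|S|^2+\cE_\nu$.
\end{IEEEproof}

At a site $\omega$, following the labels from the root produces $u+1$ letters. Their first bits form a vector $\lambda(\omega,y)\in\F_2^{u+1}$, which is uniformly distributed as $y$ varies. For any function $\phi$ on $\F_2^{u+1}$, revealing these bits one at a time gives
\begin{equation}\label{eq:tree}
\phi(\lambda(\omega,y))=\E\phi+\sum_{\nu:\,\omega_\nu=\omega}D_\nu(\phi)\one_{P_\nu}(y)b_\nu(y).
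\end{equation}
Here $D_\nu(\phi)$ is half the difference between the conditional means of $\phi$ for next bit $0$ and next bit $1$, given the bits specified by $\nu$.

\subsection{The Two-Valued Function}
Choose $\alpha>0$ so that $2^u\alpha\in\{1,\dots,q-1\}$ and $2^u\alpha\equiv2^uw\pmod q$. With $(\frac{x}{q})$ denoting the Legendre symbol, put
\[
p_\pm(x)=\rho+\alpha\Big(\one_{x=0}-\frac1q\Big)\pm\alpha\Big(\frac xq\Big),\qquad x\in\F_q .
\]
The values of $p_\pm$ are multiples of $2^{-u}$ and have sum $w$. They lie in $[0,1]$ because $2\alpha\le1/q$.

Each $p_\pm$ is therefore the average of the indicators of $2^u$ subsets of size $w$. To see this, list each $x$ consecutively $2^up_\pm(x)$ times, and deal the list cyclically into $2^u$ sets. Index the resulting $2^{u+1}$ sets as $S_\lambda$, $\lambda\in\F_2^{u+1}$, with the first bit recording the sign. For $j\ne0$, let $\phi_j(\lambda)=\E_x\one_{S_\lambda}(x)e_q(-jx)$. The quadratic Gauss sum and Parseval's identity give
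\begin{equation}\label{eq:leaf}
\E\phi_j=\frac\alpha q,\qquad
|D_\nu(\phi_j)|^2=\frac{\alpha^2}q\ \text{ if }|\nu|=0,\qquad
\sum_{j\ne0}|\phi_j(\lambda)|^2=\sigma^2 .
\end{equation}

Fix a bijection $d:H\to\F_q^*$. For $x\in\F_q$, $\omega=(s,t,h)$ and $y\in Y$, define
\begin{equation}
f(x,\omega,y)=\one\big[x\in d(h)S_{\lambda(\omega,y)}+(s-\varepsilon(h))^2+t^2\big]-\rho .
\end{equation}
This function has mean zero in $x$, so $f=\sum_{j\ne0}e_q(jx)F_j(\omega,y)$. By \eqref{eq:tree},
\begin{align}
F_j(\omega,y)&=e_q\big(-j(s-\varepsilon(h))^2-jt^2\big)\,\phi_{jd(h)}(\lambda(\omega,y))\nonumber\\
&=\frac\alpha q\,e_q\big(-j(s-\varepsilon(h))^2-jt^2\big)+\sum_\nu\one_{\omega=\omega_\nu}F_{j,\nu}(y),\label{eq:Fj}
\end{align}
where each $F_{j,\nu}$ is $\nu$-flat. Denote its energy by $\cE_\nu(j)$.

The energies at one site add up to $\E|\phi_{jd(h)}|^2-\alpha^2/q^2$. As $h$ varies, $jd(h)$ runs through $\F_q^*$. By \eqref{eq:leaf}, the nodes whose site has a given coordinate $t=r$ therefore have total energy
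\[
q\big(\sigma^2-(q-1)\alpha^2/q^2\big).
\]
Partition the nodes according to this value $r\in\F_q$. Then move one root from each class $r\ne0$ into the class $0$, and call the new classes $I_r$. Every root has energy $\alpha^2/q$, so for every $j\ne0$ we obtain
\begin{equation}\label{eq:balance}
v_r^2+\frac1q\sum_{\nu\in I_r}\cE_\nu(j)=\sigma^2,\qquad\text{where}\quad
v_r=\begin{cases}\alpha/\sqrt q,&r\ne0,\\0,&r=0.\end{cases}
\end{equation}

\subsection{The Constant Modulus Function}
Let $J=\{1,\dots,(q-1)/2\}$. For $j\in J$ and $r\in\F_q$, apply Lemma~\ref{lem:twin} with mean $v_r$, with energy $\cE_\nu(j)/q$ for $\nu\in I_r$, and with energy zero for all other nodes. By \eqref{eq:balance}, the resulting function $V_{j,r}$ has constant modulus $\sigma$.

Assign to $(j,r)$ the following point of $\F_q\times H$:
\begin{equation}
\pi(j,r)=\begin{cases}\big(2j-1+\varepsilon(h),\,h\big)\ \text{ with }h=d^{-1}(r),&r\ne0,\\
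\big(0,\,(j,0)\big),&r=0.\end{cases}
\end{equation}
The points $\pi(j,r)$ and $\pi(j,r)+(0,\tau)$ cover $\F_q\times H$ exactly once. Indeed, for fixed $j$, those with $r\ne0$ cover $\{2j-1,2j\}\times H$. Those with $r=0$ cover $\{0\}\times H$ as $j$ varies. We may thus define
\begin{equation}\label{eq:Udef}
U(x,s,t,h,y)=\begin{cases}e_q(jx-jt^2)V_{j,r}(y),&(s,h)=\pi(j,r),\\[2pt]
\overline{e_q(jx-jt^2)V_{j,r}(y)},&(s,h)=\pi(j,r)+(0,\tau).\end{cases}
\end{equation}
Then $|U|=\sigma$ everywhere, and translation by $\tau$ sends $U$ to $\overline U$.

\section{Transfer to Cyclic Masks}\label{sec:transfer}
\subsection{Gauss Sums as an All-Pass Filter}
Put $M=q^2(q-1)$, a multiple of the exponent of $\Gamma$. A single modulus can supply a sawtooth phase response of any slope.

\begin{lemma}\label{lem:gauss}
There is $c_0>0$, depending only on $M$, with the following property. Let $P$ be sufficiently large in terms of $M$, let $\vartheta\in\mathbb R$, and let $Q$ be a positive integer with $\log Q\le(\log P)^2$. Then there is a squarefree integer $N_1=P(1+O(P^{-c_0}))$, coprime to $MQ$, all of whose prime factors are at least $P^{c_0}$. There is also a Dirichlet character $\psi$ modulo $N_1$, with $\psi(-1)=1$ and with a component of order $M$ at every prime factor, such that
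\[
G(\psi^r)=\pm\sqrt{N_1}\,e(br/M)\big(\exp(\ii\vartheta B(r/M))+O(P^{-c_0})\big)\qquad(M\nmid r).
\]
The sign and the integer $b$ do not depend on $r$. The implied constants depend only on $M$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:gauss}.
\end{IEEEproof}

Let $\cZ=\{(x,v,g)\in\Gamma:q\nmid x\}$. For $\chi\in\cA$ and $z\in\cZ$ we have $\chi(z)^{q(q-1)}=e_q(-jx)\ne1$, so $\langle\chi,z\rangle\notin\Z$. The next lemma describes phases that can be assembled from sawtooth responses.

\begin{lemma}\label{lem:span}
Let $L:\cA\to\mathbb R$ satisfy $L(\overline\chi)=-L(\chi)$. Suppose that
\[
L_0(j,\eta)=\frac1q\sum_{j'\equiv j\ (\mathrm{mod}\ q)}L(j',\kappa,\eta)
\]
does not depend on $\kappa$, and that $\sum_{j\in\F_q^*}L_0(j,\eta)=0$ for every $\eta$. Then there are real numbers $\vartheta_z$ such that $L(\chi)=\sum_{z\in\cZ}\vartheta_zB(\langle\chi,z\rangle)$ for all $\chi\in\cA$.
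\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:span}.
\end{IEEEproof}

\begin{proposition}[Prescribed phase response]\label{prop:filter}
There is $c_1>0$, depending only on $\Gamma$, with the following property. Let $\gamma$ be admissible, let $X$ be sufficiently large, and put $\delta=X^{-c_1}$. Then there are an odd squarefree $N=X(1+O(\delta))$ with all prime factors at least $1/\delta$, a homomorphism $\Phi:\Z_N^*\to\Gamma$ with $\Phi(-1)=\tau$, and an element $g_0\in\Gamma$, such that for every $\chi\in\cA$ the character $\chi\circ\Phi$ is primitive and
\begin{equation}\label{eq:filter}
G(\chi\circ\Phi)=\pm\sqrt N\,\chi(g_0)\big(\gamma(\chi)+O(\delta)\big).
\end{equation}
The sign does not depend on $\chi$, and the implied constants depend only on $\Gamma$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:filter}.
\end{IEEEproof}

\subsection{Rounding to a Binary Mask}
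Take $f$ and $\gamma$ from Proposition~\ref{prop:finite}, and then $N$ and $\Phi$ from Proposition~\ref{prop:filter}. Let $x_0(n)=f(\Phi(n))$ if $n$ is a unit modulo $N$, and $x_0(n)=0$ otherwise. This sequence is two-valued on the units, and its spectrum is nearly flat on the units. The non-units form a fraction $O(\delta)$ of $\Z_N$, and a small random correction deals with them. Put
\[
\Delta=\delta^{1/3},\qquad \Lambda=\sqrt{\Delta N\log N}.
\]

\begin{proposition}\label{prop:round}
For large $X$, there is a mask $m$ of weight $\lfloor\rho N\rfloor$ such that $\widetilde m=m-\rho$ satisfies, for all $k\ne0$,
\begin{align}
\sum_n\widetilde m(n)\widetilde m(n-k)&=O(\Lambda),\label{eq:r1}\\
\Big|\sum_n\widetilde m(n)e(nk/N)\Big|&=\sigma\sqrt N+O(\Lambda),\label{eq:r2}\\
\sum_n|\widetilde m(n)-x_0(n)|&=O(\Delta N).\label{eq:r3}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:round}.
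\end{IEEEproof}

\section{Sidelobe Analysis}\label{sec:sidelobe}
\begin{proposition}\label{prop:side}
The mask of Proposition~\ref{prop:round} satisfies $R_{k,l}=\rho\sigma^2N+O(\Delta N)$ for all distinct nonzero $k,l$.
\end{proposition}
\begin{IEEEproof}
Substitute $m=\rho+\widetilde m$ in $R_{k,l}$. The constant term is $\rho\sigma^2N$, the linear terms are $O(1)$, and the quadratic terms are $O(\Lambda)$ by \eqref{eq:r1}. By \eqref{eq:r3}, the cubic term is
\[
-\sum_nx_0(n)x_0(n-k)x_0(n-l)+O(\Delta N).
\]
Expanding $f$ turns this sum into a bounded linear combination of sums $\sum_n\psi_1(n)\psi_2(n-k)\psi_3(n-l)$, with each $\psi_i$ primitive modulo $N$. Each such sum factors over the primes $p\mid N$, and the factor at $p$ has modulus at most $p$.

Since $N$ is squarefree and $k\ne0$, some $p\mid N$ does not divide $k$. Modulo this prime, one of the points $0,k,l$ differs from the other two, and its character is nontrivial. Weil's bound for multiplicative character sums \cite[Ch.~11]{ik} shows that the factor at $p$ is $O(\sqrt p)$. The whole sum is thus $O(N/\sqrt p)=O(\sqrt\delta N)$.
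\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We have $a_k=\sigma^2N-\sum_n\widetilde m(n)\widetilde m(n-k)+O(1)$. Hence \eqref{eq:r1}, \eqref{eq:r2} and Proposition~\ref{prop:side} give \eqref{eq:main1}--\eqref{eq:main3} with $c=c_1/7$, once $X$ is large. Also $|N-X|=O(\delta X)$, which is at most $X^{1-c}$. The group $\Gamma$, and hence $c$, depends only on $q$.
\end{IEEEproof}

\section{Conclusions}\label{sec:conclusion}
A power saving over the square-root mainlobe fluctuation of random masks is achievable at every duty cycle with an odd prime denominator, together with an asymptotically optimal PESL. Any throughput target can therefore be approximated by a duty cycle at which this saving holds. We have not treated other denominators or prescribed lengths. It also remains open whether $c$ can be made independent of the duty cycle, and whether a smaller finite model would give gains at practical lengths.

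\appendices
\section{The Finite Model: Proof of Proposition~\ref{prop:finite}}\label{app:finite}
\begin{IEEEproof}
We first work on $\F_q\times\F_q^2\times H\times Y$. Its characters are
\[
\chi=e_q(jx+\kappa_1s+\kappa_2t)\,\theta(h)\,\xi(y),
\]
and we write $\eta=(\theta,\xi)$. Both $\widehat f$ and $\widehat U$ vanish when $j=0$.

Fix $j\in J$. Only the first case of \eqref{eq:Udef}, with this $j$, contributes to $\widehat U(\chi)$. Completing the square gives
\[
T_j(\kappa):=\E_t\,e_q(-jt^2-\kappa t)=T_j(0)\,e_q\big(\kappa^2(4j)^{-1}\big),\qquad |T_j(0)|=q^{-1/2}.
\]

\emph{Case 1: $\xi$ is trivial.} Put $C=\E_h\,e_q(-\kappa_1\varepsilon(h))\overline{\theta(h)}$. The first term of \eqref{eq:Fj} and the means $v_r$ give
\[
\widehat f(\chi)=\frac\alpha q\,T_j(\kappa_1)T_j(\kappa_2)\,C,\qquad
\widehat U(\chi)=\frac{\alpha}{q^{3/2}}\,e_q\big(-(2j-1)\kappa_1\big)T_j(\kappa_2)\,C .
\]

\emph{Case 2: $\xi\in\Sigma_\nu$.} Let $\nu\in I_r$, and write $\omega_\nu=(s_\nu,t_\nu,h_\nu)$ and $\pi(j,r)=(s',h')$. Only one site contributes to $\widehat f$, and only $V_{j,r}$ contributes to $\widehat U$. Thus
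\[
\widehat f(\chi)=\frac{e_q(-\kappa_1s_\nu-\kappa_2t_\nu)\overline{\theta(h_\nu)}}{q^2(q-1)}\,\widehat F_{j,\nu}(\xi),\qquad
\widehat U(\chi)=\frac{e_q(-\kappa_1s')\overline{\theta(h')}}{q(q-1)}\,T_j(\kappa_2)\widehat V_{j,r}(\xi).
\]
The choice of energies gives $|\widehat V_{j,r}(\xi)|=q^{-1/2}|\widehat F_{j,\nu}(\xi)|$.

\emph{Case 3: any other $\xi$.} Both coefficients vanish.

In all cases $|\widehat U(\chi)|=|\widehat f(\chi)|$. More precisely, $\widehat U(\chi)=\gamma(\chi)\widehat f(\chi)$, where $\gamma(\chi)$ is the product of three factors: a $q$-th root of unity, a number of modulus one depending only on $(j,\xi)$, and $\theta(h^*(j,\xi))$. Here $h^*(j,\xi)=h_\nu-h'$ in Case 2, and $h^*(j,\xi)=0$ otherwise. Since $\theta^q=\theta$, we obtain
\begin{equation}\label{eq:gq}
\gamma(j,\kappa,\theta,\xi)^q=\gamma^*(j,\xi)\,\theta(h^*(j,\xi)),\qquad |\gamma^*(j,\xi)|=1 .
\end{equation}
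We also have
\begin{equation}\label{eq:hsum}
2\sum_{j\in J}h^*(j,\xi)=0 .
\end{equation}
Indeed, terms independent of $j$ cancel because $2|J|=|H|$. The only other term is $h'=(j,0)$, which occurs when $r=0$, and $2\sum_{j\in J}j=|J|(|J|+1)$ is divisible by $|J|$.

Since $f$ is real and translation by $\tau$ conjugates $U$, we have $\widehat f(\overline\chi)=\overline{\widehat f(\chi)}$ and $\widehat U(\overline\chi)=\theta(\tau)\overline{\widehat U(\chi)}$. Define $\gamma(\overline\chi)=\theta(\tau)\overline{\gamma(\chi)}$ for $j\in J$. Then $\widehat U=\gamma\widehat f$ for all $j\ne0$, and (G1) holds. For $j\in J$, \eqref{eq:gq} gives
\[
\gamma(-j,\kappa,\theta,\xi)^q=\theta(\tau)\,\overline{\gamma^*(j,\xi)}\,\theta(h^*(j,\xi)).
\]
Thus $\gamma^q$ never depends on $\kappa$. Multiplying over $j$ and using \eqref{eq:hsum}, we obtain
\begin{equation}\label{eq:prod}
\prod_{j\in\F_q^*}\gamma(j,\kappa,\eta)^q=\eta(\tau)^{(q-1)/2}.
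\end{equation}

Finally, extend $f$ and $U$ to $\Gamma$ by giving them, at first coordinate $x'+qx$ with $0\le x',x<q$, their old values at $x$. For both functions, the new coefficient at $j\in\Z_{q^2}$ is the old coefficient at $j\bmod q$, multiplied by $\E_{x'}e(-jx'/q^2)$. Hence \eqref{eq:U} holds with $\gamma$ evaluated at $j\bmod q$. The product in (G2) is then $\gamma^q$, and (G3) is \eqref{eq:prod}.
\end{IEEEproof}

\section{Gauss Sum Analysis}
\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}
Let $\mathcal O=\Z[e(1/M)]$ and let $D$ be its rank. For $a\in\Z_M^*$, let $\varsigma_a$ be the automorphism sending $e(1/M)$ to $e(a/M)$. We use two published results.

\emph{Weil's theorem} \cite{weil}. For a prime ideal $\mathfrak p\nmid M$ of $\mathcal O$, let $\psi_{\mathfrak p}$ be the $M$-th power residue character. Suppose that none of $r,r',r+r'$ is divisible by $M$. Extend the function
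\[
\mathfrak p\mapsto-\psi_{\mathfrak p}^{r+r'}(-1)\sum_{x\in\mathcal O/\mathfrak p}\psi_{\mathfrak p}^r(x)\psi_{\mathfrak p}^{r'}(1-x)
\]
multiplicatively to ideals. If $\varpi\equiv1\pmod{M^2}$, then its value at $(\varpi)$ is
\begin{equation}\label{eq:weil}
\prod_{a\in\Z_M^*}\varsigma_{-a}^{-1}(\varpi)^{\{ar/M\}+\{ar'/M\}-\{a(r+r')/M\}}.
\end{equation}

\emph{The fundamental lemma of the sieve} \cite[Ch.~6]{ik}. Suppose that, in a list of $A$ integers, exactly $g(d)A+r_d$ are divisible by $d$ for each squarefree $d$. Suppose also that $g$ is multiplicative and $0\le g(p)\le1-(1-1/p)^D$. Then there is $s=s(D)\ge1$ such that at least
\[
\frac A2\prod_{p<z}(1-g(p))-\sum_{d\le z^s}|r_d|
\]
entries have no prime factor below $z$, where the sum is over squarefree $d$.

\begin{IEEEproof}
\emph{Step 1: choosing the modulus.} Put
\[
R=P^{1/D},\qquad c_2=\frac1{8s},\qquad c_0=\frac{c_2}{2D^2},\qquad T=\lfloor R^{1-c_2/(2D)}\rfloor .
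\]
Consider the point of $\mathcal O\otimes\mathbb R$ whose image under $\varsigma_{-a}^{-1}$ is $R\exp(\pm\ii\vartheta/2)$ for $a=\pm1$, and $R$ for all other $a$. Choose $\varpi_0\equiv1\pmod{M^2}$ in $\mathcal O$ within $O(1)$ of this point. With a fixed integral basis $\zeta_1,\dots,\zeta_D$, consider the $T^D$ elements
\[
\varpi=\varpi_0+M^2(n_1\zeta_1+\dots+n_D\zeta_D),\qquad 1\le n_i\le T.
\]
Their conjugates equal the prescribed values up to a relative error $O(T/R)=O(P^{-c_0})$. In particular, their norms are $P(1+O(P^{-c_0}))$.

These norms are coprime to $M$, so we set $g(p)=0$ for $p\mid M$. For $p\nmid M$, the proportion of non-units in $\mathcal O/p\mathcal O$ is some $g(p)\le1-(1-1/p)^D$. Counting the $n_i$ in residue classes gives $r_d=O(dT^{D-1})$ for $d\le T$. Take $z=R^{c_2}$. The total remainder is $O(R^{1/4}T^{D-1})$, so the number of elements whose norm has no prime factor below $z$ is at least a constant times
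\begin{equation}\label{eq:survive}
R^{D-c_2/2}(\log R)^{-D}.
\end{equation}

An ideal of norm $A$ has $O(R^D/A)$ nonzero elements whose conjugates are all $O(R)$. This is a packing bound, because each nonzero element of the ideal has a conjugate of modulus at least $A^{1/D}$. If $p^2$ divides the norm of $\varpi$, then $\varpi$ lies in a prime ideal above $p$ of degree at least two, or in a product of two prime ideals above $p$. Summing over $p\ge z$, this happens for $O(R^{D-c_2})$ elements. Similarly, $O(R^{D-c_2}\log Q)$ elements have a norm sharing a prime factor $p\ge z$ with $Q$. Both counts are negligible compared with \eqref{eq:survive}.

Hence some $\varpi$ has a squarefree norm $N_1$ that is coprime to $MQ$ and has no prime factor below $z\ge P^{c_0}$.

\emph{Step 2: evaluating the phases.} The ideal $(\varpi)$ is a product of degree-one primes lying above distinct rational primes $p\equiv1\pmod M$. The product of their power residue characters is a Dirichlet character $\psi$ modulo $N_1$, with components of order $M$. Since $M$ is even and $N_1\equiv1\pmod{M^2}$,
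\[
\psi(-1)=\prod_{p\mid N_1}(-1)^{(p-1)/M}=(-1)^{(N_1-1)/M}=1 .
\]
Put $G_r=\mu(N_1)G(\psi^r)/\sqrt{N_1}$, where $\mu$ is the M\"obius function. For $M\nmid r$, we have $|G_r|=1$ and $G_rG_{-r}=1$.

Choose arguments $\vartheta_a$ of $\varsigma_{-a}^{-1}(\varpi)$ such that $\vartheta_{-a}=-\vartheta_a$, $\vartheta_1=\vartheta/2+O(P^{-c_0})$, and $\vartheta_a=O(P^{-c_0})$ for $a\ne\pm1$. Define
\[
\Theta(r)=\sum_{a\in\Z_M^*}\vartheta_aB(ar/M)=\vartheta B(r/M)+O(P^{-c_0}).
\]
By the Chinese remainder theorem, $G(\psi^r)=\prod_{p\mid N_1}\psi_p^r(N_1/p)G(\psi_p^r)$. The expression of Jacobi sums through Gauss sums now shows that $\sqrt{N_1}\,G_rG_{r'}/G_{r+r'}$ equals \eqref{eq:weil}. Since $\sum_a\vartheta_a=0$, its argument is $\Theta(r)+\Theta(r')-\Theta(r+r')$.

It follows that $r\mapsto G_r\exp(-\ii\Theta(r))$, extended by $1$ at $r=0$, is a character of $\Z_M$. Writing this character as $e(br/M)$ completes the proof.
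\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:span}}\label{app:span}
The argument is a restricted form of Davenport's inversion of the sawtooth series \cite{davenport}.
\begin{IEEEproof}
Let $\mathcal V$ be the real span of the functions $\chi\mapsto B(\langle\chi,z\rangle)$ on $\cA$, for $z\in\cZ$. For $s>1$, put $B_s(x)=\sum_{n\ge1}n^{-s}\sin(2\pi nx)$. As $s\downarrow1$, this tends to $-\pi B(x)$ for $x\notin\Z$. M\"obius inversion gives
\[
\sum_{d\ge1,\ q\nmid d}\mu(d)d^{-s}B_s(dx)=\sum_{i\ge0}q^{-is}\sin(2\pi q^ix).
\]
Evaluate this at $\langle\chi,z\rangle$, and group the integers $d$ by their residue modulo $M$. Note that $dz\in\cZ$. The sum of $\mu(d)d^{-s}$ over each residue class is a combination of reciprocals of Dirichlet $L$-functions. It has a finite limit as $s\downarrow1$, because these $L$-functions do not vanish at $1$. Hence $\mathcal V$ contains the function $\chi\mapsto\sum_{i\ge0}q^{-i}\,\mathrm{Im}\,\chi(q^iz)$.

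For $z=(x,v,g)$, we have $qz=(qx,0,g)$ and $q^iz=(0,0,g)$ for $i\ge2$. The function just obtained is therefore $\mathrm{Im}\,\chi(z)+C_{x,g}(\chi)$, where
\[
C_{x,g}(\chi)=\frac1q\,\mathrm{Im}\Big[\Big(e_q(jx)+\frac1{q-1}\Big)\eta(g)\Big].
\]
Averaging over $x$ in a residue class modulo $q$ removes the first summand and preserves the second. So each summand belongs to $\mathcal V$.

Extend $L-L_0$ by zero outside $\cA$. This function is real and odd, so it is a real combination of the functions $\mathrm{Im}\,\chi(z)$, $z\in\Gamma$. Its sum over $j$ in any residue class modulo $q$ is zero, so only $z\in\cZ$ occur. Thus $L-L_0\in\mathcal V$.

Next, extend $L_0$ by zero at $j=0$. It is real and odd on $\F_q\times\widehat W$, and its sum over $j$ is zero. Hence
\[
L_0(j,\eta)=\sum_{x\in\F_q^*}\sum_{g\in W}c_{x,g}\,\mathrm{Im}[e_q(jx)\eta(g)]
\]
with real coefficients. Setting $j=0$ shows that $\sum c_{x,g}\,\mathrm{Im}\,\eta(g)=0$. Therefore $L_0=q\sum c_{x,g}C_{x,g}$ on $\cA$, and $L\in\mathcal V$.
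\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:filter}}\label{app:filter}
\begin{IEEEproof}
\emph{Step 1: the first prime.} Put $P=X^{1/(|\cZ|+1)}$. Choose a prime $p_0\in[P,2P]$ with $p_0\equiv1\pmod{q^2}$ and $p_0\equiv3\pmod4$. Let $\Phi_0$ map $\Z_{p_0}^*$ onto the cyclic group of order $2q^2$ generated by $(1,0,\tau)$. Then $\Phi_0(-1)=\tau$.

The function $\gamma_0(\chi)=G(\chi\circ\Phi_0)/\sqrt{p_0}$ has modulus one on $\cA$ and satisfies (G1). It depends only on $j$ and $\eta(\tau)$, so it satisfies (G2). Pairing $j$ with $-j$ shows that it satisfies (G3).

\emph{Step 2: taking logarithms.} Put $\gamma'=\gamma/\gamma_0$, so that $\gamma'(\overline\chi)=\overline{\gamma'(\chi)}$. The products $\Pi(j,\eta)=\prod_{j'\equiv j}\gamma'(j',\kappa,\eta)$ do not depend on $\kappa$, and $\prod_{j\in\F_q^*}\Pi(j,\eta)=1$.

Choose arguments $S(j,\eta)$ of $\Pi(j,\eta)$ with $S(-j,\overline\eta)=-S(j,\eta)$. The sum $\sum_jS(j,\eta)$ is a multiple of $2\pi$, and it vanishes if $\eta$ is real. For each pair $\eta\ne\overline\eta$, subtract this sum from $S(1,\eta)$ and add it to $S(-1,\overline\eta)$. All the sums are now zero.

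Choose arguments $L(\chi)$ of $\gamma'(\chi)$ that add up to $S(j,\eta)$ on each set $\{(j',\kappa,\eta):j'\equiv j \pmod q\}$. Conjugation pairs these sets and fixes none, so we can make $L$ odd. Lemma~\ref{lem:span} then gives real numbers $\vartheta_z$ such that
\begin{equation}\label{eq:cascade}
\gamma(\chi)=\gamma_0(\chi)\prod_{z\in\cZ}\exp\big(\ii\vartheta_zB(\langle\chi,z\rangle)\big).
\end{equation}

\emph{Step 3: combining the moduli.} For each $z\in\cZ$ in turn, apply Lemma~\ref{lem:gauss} with slope $\vartheta_z$, taking $Q$ to be the product of $p_0$ and the earlier moduli. Use the size $P$, except at the last step, where we use the size $X/Q$, which is within a constant factor of $P$. Call the resulting modulus and character $N_z$ and $\psi_z$.

Put $N=p_0\prod_zN_z$ and $c_1=c_0/(2|\cZ|+2)$. Then $N$ has the required size and prime factors. Define $\Phi_z(n)=iz$ when $\psi_z(n)=e(i/M)$, and put $\Phi=\Phi_0+\sum_z\Phi_z$. Since $\psi_z(-1)=1$, we have $\Phi(-1)=\tau$.

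For $\chi\in\cA$, we have $\chi\circ\Phi_z=\psi_z^r$ with $r=M\langle\chi,z\rangle\not\equiv0\pmod M$. Thus $\chi\circ\Phi$ is nontrivial at every prime factor of $N$, and hence primitive. Its Gauss sum is
\[
\chi(\Phi_0(N/p_0))\,G(\chi\circ\Phi_0)\prod_{z\in\cZ}\chi(\Phi_z(N/N_z))\,G(\chi\circ\Phi_z).
\]
The factor $e(br/M)$ in Lemma~\ref{lem:gauss} equals $\chi(bz)$. Collecting all values of $\chi$ into a single factor $\chi(g_0)$ and using \eqref{eq:cascade}, we obtain \eqref{eq:filter}.
\end{IEEEproof}

\section{Rounding: Proof of Proposition~\ref{prop:round}}\label{app:round}
\begin{IEEEproof}
\emph{Step 1: an exactly flat real sequence.} With the sign from \eqref{eq:filter}, put
\[
C(\chi)=\pm\frac{\sqrt N\,\chi(g_0)\gamma(\chi)}{G(\chi\circ\Phi)}=1+O(\delta),\qquad
f_1=\sum_{\chi\in\cA}C(\chi)\widehat f(\chi)\chi .
\]
We have $|C(\chi)|=1$. By (G1) and $\Phi(-1)=\tau$, we also have $C(\chi)C(\overline\chi)=1$. Hence $f_1$ is real, and $f_1=f+O(\delta)$.

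Let $x_1=f_1\circ\Phi$ on the units, and $x_1=0$ elsewhere. A primitive character $\psi$ satisfies $\sum_n\psi(n)e(nk/N)=\overline{\psi(k)}G(\psi)$ for all $k$. By \eqref{eq:U},
\[
\sum_nx_1(n)e(nk/N)=\begin{cases}\pm\sqrt N\,U(g_0-\Phi(k)),&k\text{ a unit},\\0,&\text{otherwise}.\end{cases}
\]

The integer $N$ has $O(1)$ prime factors, each at least $1/\delta$, so there are $O(\delta N)$ non-units. Choose random signs $\epsilon_k=\epsilon_{-k}$, independently for each pair of nonzero non-units, and put
\[
x_2(n)=\frac\sigma{\sqrt N}\sum_{k\ne0,\ \gcd(k,N)>1}\epsilon_k\,e(-nk/N).
\]
By Hoeffding's inequality, some choice of signs gives $\max_n|x_2(n)|=O(\sqrt{\delta\log N})=o(\Delta)$.

The real sequence $x=x_1+x_2$ is then uniformly within $o(\Delta)$ of $x_0$. Its sum is zero, and $|\sum_nx(n)e(nk/N)|=\sigma\sqrt N$ for all $k\ne0$. By Fourier inversion,
\begin{equation}\label{eq:exact}
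\sum_nx(n)x(n-k)=-\sigma^2\qquad(k\ne0).
\end{equation}

\emph{Step 2: independent rounding.} Put $\overline m(n)=\rho+(1-\Delta)x(n)$. On a unit, this equals either $\Delta\rho+o(\Delta)$ or $1-\Delta(1-\rho)+o(\Delta)$. On a non-unit, it equals $\rho+o(1)$. Hence $\overline m(n)\in[0,1]$ for large $X$.

Draw independent bits $m(n)$ with means $\overline m(n)$, and put $E(n)=m(n)-\overline m(n)$. The variances of the $E(n)$ add up to $O(\Delta N)$. By Bernstein's inequality and a union bound, with probability $1-o(1)$ all the sums
\[
\sum_nE(n)e(nk/N),\qquad \sum_nE(n)x(n-k)\qquad(k\in\Z_N)
\]
are $O(\Lambda)$.

The same holds for $\sum_nE(n)E(n-k)$ with $k\ne0$. Indeed, the pairs $\{n,n-k\}$ form cycles of length at least three, and so split into three matchings. Within each matching, the products are independent, bounded and centred, with total variance $O(\Delta N)$.

Since $\widetilde m=(1-\Delta)x+E$, these bounds and \eqref{eq:exact} give \eqref{eq:r1} and \eqref{eq:r2}. The left side of \eqref{eq:r3} has expectation $O(\Delta N)$, so by Markov's inequality \eqref{eq:r3} holds with probability at least $1/2$.

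Fix an outcome satisfying all these bounds. Its weight is $\rho N+O(\Lambda)$. Changing $O(\Lambda)$ bits makes the weight exactly $\lfloor\rho N\rfloor$, and changes the left sides of \eqref{eq:r1}--\eqref{eq:r3} by $O(\Lambda)$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{masm} Y. Xiong, J. Mu, S. Li, M. Lops, and J. Zhang, ``Masked modulation: High-throughput half-duplex ISAC transmission waveform design,'' arXiv:2502.08996, 2025.
\bibitem{singer} J. Singer, ``A theorem in finite projective geometry and some applications to number theory,'' \emph{Trans. Amer. Math. Soc.}, vol.~43, pp.~377--385, 1938.
\bibitem{doppler} D. Liu, Y. Xiong, M. Lops, F. Liu, and J. Zhang, ``Transmission mask analysis for range-Doppler sensing in half-duplex ISAC,'' arXiv:2601.10259, 2026.
\bibitem{paley} R. E. A. C. Paley, ``On orthogonal matrices,'' \emph{J. Math. and Phys.}, vol.~12, pp.~311--320, 1933.
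\bibitem{lehmer} E. Lehmer, ``On residue difference sets,'' \emph{Canad. J. Math.}, vol.~5, pp.~425--432, 1953.
\bibitem{whiteman} A. L. Whiteman, ``A family of difference sets,'' \emph{Illinois J. Math.}, vol.~6, pp.~107--121, 1962.
\bibitem{survey} K.-U. Schmidt, ``Sequences with small correlation,'' \emph{Des. Codes Cryptogr.}, vol.~78, pp.~237--267, 2016.
\bibitem{mwx} K. Momihara, Q. Wang, and Q. Xiang, ``Cyclotomy, difference sets, sequences with low correlation, strongly regular graphs, and related geometric substructures,'' arXiv:1809.03007, 2018.
\bibitem{xia} P. Xia, S. Zhou, and G. B. Giannakis, ``Achieving the Welch bound with difference sets,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp.~1900--1907, 2005.
\bibitem{thill} M. Thill and B. Hassibi, ``Group frames with few distinct inner products and low coherence,'' arXiv:1509.05087, 2015.
\bibitem{ultraflat} OpenAI, ``Ultraflat real Littlewood polynomials,'' preprint, github.com/openai/math, Oct. 2026.
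\bibitem{schmidt} K.-U. Schmidt, ``Asymptotically optimal Boolean functions,'' \emph{J. Combin. Theory Ser. A}, vol.~164, pp.~50--59, 2019.
\bibitem{mcfarland} R. L. McFarland, ``A family of difference sets in non-cyclic groups,'' \emph{J. Combin. Theory Ser. A}, vol.~15, pp.~1--10, 1973.
\bibitem{davis} J. A. Davis and J. Jedwab, ``A unifying construction for difference sets,'' \emph{J. Combin. Theory Ser. A}, vol.~80, pp.~13--78, 1997.
\bibitem{salem} R. Salem and A. Zygmund, ``On lacunary trigonometric series,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~33, pp.~333--338, 1947.
\bibitem{korner} T. W. K\"orner, ``On a polynomial of Byrnes,'' \emph{Bull. London Math. Soc.}, vol.~12, pp.~219--224, 1980.
\bibitem{kahane} J.-P. Kahane, ``Sur les polyn\^omes \`a coefficients unimodulaires,'' \emph{Bull. London Math. Soc.}, vol.~12, pp.~321--342, 1980.
\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}. Providence, RI: Amer. Math. Soc., 2004.
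\bibitem{weil} A. Weil, ``Jacobi sums as `Gr\"ossencharaktere','' \emph{Trans. Amer. Math. Soc.}, vol.~73, pp.~487--495, 1952.
\bibitem{davenport} H. Davenport, ``On some infinite series involving arithmetical functions,'' \emph{Quart. J. Math.}, vol.~8, pp.~8--13, 1937.
\end{thebibliography}
\end{document}
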